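\documentclass[notitlepage,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\CZ}{\mathrm{CZ}}
\newcommand{\CNOT}{\mathrm{CNOT}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\dst}{d_{\rm st}}
\newcommand{\dcz}{d_{\rm CZ}}
\newcommand{\dcl}{d_{\rm Cl}}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\begin{document}
\title{Shallower Clifford circuits on square lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the worst-case depth of $\CZ$ circuits, Clifford states, and Clifford unitaries on a compact $n$-qubit patch of the square lattice, without ancillary qubits or measurements. We construct a large family of distinct shallow Clifford circuits on a strip, and show that any such family can be converted into a synthesis of arbitrary $\CZ$ circuits that carries asymptotically the same information per qubit per layer. As a result, every $\CZ$ circuit and every Clifford state has depth at most $0.3582n+o(n)$, and every Clifford unitary has depth at most $1.4325n+o(n)$. The best previous bounds were $n+O(1)$ for states and $4n+O(1)$ for unitaries, so both leading coefficients decrease by about 64\%. The gap to the known lower bounds shrinks from a factor of $4.51$ to a factor of $1.62$. We also prove that the three optimal depths are asymptotic to $\kappa n$, $\kappa n$, and $4\kappa n$ for a single constant $\kappa$. If the entangling gates must be fixed in advance, the optimal leading coefficient for unitaries lies between $1.261$ and $1.466$.
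\end{abstract}
\maketitle

\section{Introduction}

Clifford circuits are used throughout error correction, benchmarking, and tomography. Their running time is commonly measured by the number of layers of entangling gates, which depends on the available connectivity. We consider the two-dimensional square lattice, the layout of many existing and proposed processors.

Over the linear nearest-neighbor (LNN) architecture, a sequence of constructions \cite{kms,mr,my} brought the depth of a Clifford unitary to $7n-4$. Goubault de Brugi\`ere et al.\ \cite{line} recently obtained $6n$, as well as $3n/2+O(1)$ for states. Over unrestricted connectivity, Tamiya \cite{tamiya} determined the leading constants: the depth is $(4+o(1))n/\log_2n$ for unitaries, and a quarter of that for $\CZ$ circuits and states.

On the square lattice, $\CNOT$ circuits admit depth $4n+O(1)$ \cite{grid}. The work closest to ours is that of Maslov \cite{maslov}. It obtains depth $n+O(1)$ for states, $4n+O(1)$ for Clifford unitaries, and, on a ladder and up to a permutation, $3n/2+O(1)$ for $\CZ$ circuits. To our knowledge these are the best previous bounds. The same work proves the lower bounds $0.2217n-O(1)$ for states and $0.887n-O(1)$ for unitaries. Its state and unitary circuits are programmed by inserting Phase gates into a fixed $\CNOT$ circuit. Each entangling gate then carries one bit of the target, which is optimal for that form of programming \cite[Lemma 3]{maslov}. We go beyond it by using a linear number of Hadamard stages.

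Our first result is a family of circuits on a strip that carries $\frac12\log_248>2.79$ bits per gate position. We prove that its members are distinct by reading their gates off the edges of light cones. The family is far from universal.

Our second result shows that it does not need to be. Any family of distinct shallow circuits yields a synthesis of all $\CZ$ circuits at the same information rate. Together, the two results give the upper bounds
\begin{equation}\label{eq:main}
\frac{2n}{\log_248}+o(n)\quad\text{for $\CZ$ circuits and states},\qquad
\frac{8n}{\log_248}+o(n)\quad\text{for Clifford unitaries}.
\end{equation}
The coefficients are $0.3581\ldots$ and $1.4324\ldots$. The implementations are exact, include any required qubit permutation, and apply to both odd and even $n$.

Our final results follow by varying the family. Applied to optimal circuits, the conversion shows that the optimal leading constants exist and are in the ratio $1:1:4$, as they are over unrestricted connectivity \cite{tamiya}. Applied to a subfamily of the strip circuits, it gives universal programmable circuits within 17\% of the smallest possible depth. All of our upper bounds are asymptotic. The lower-order terms are large, and we claim no advantage over \cite{maslov} at present hardware sizes.

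Several ingredients are standard. We borrow qubits in an unknown state and cancel their effect with a commutator, a technique that goes back to \cite{barenco} and was recently applied to Clifford circuits in \cite{catalytic}. Our covering lemma uses the second-moment method for random linear codes; see \cite{covering} for background on covering codes. Its entropy estimate is a subspace analogue of Han's inequality \cite{han}, proved by the extremal-slope argument of Harder and Narasimhan \cite{hn}.

Section~\ref{sec:strip} counts the strip circuits. Section~\ref{sec:cz} converts a family into a $\CZ$ synthesis. Section~\ref{sec:cliff} treats states, unitaries, and programmable circuits. The covering lemma is proved in Appendix~\ref{app:cover}.

\subsection{Notation and circuit model}

A layer consists of $\CNOT$ or $\CZ$ gates on disjoint lattice edges. Depth is the number of layers, and single-qubit Clifford gates are free. Global phases are ignored, operator products act from right to left, and logarithms are to base two.

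A \emph{patch} is an $n$-vertex rectangle with both sides $\sqrt n+O(1)$, possibly missing some top vertices of its last column. Patches exist for every $n$ and include the minimum-perimeter layouts of \cite[Lemma 8]{maslov}. Each has a Hamiltonian path that traverses it column by column. Fix a patch for each $n$, and let $\dcz(n)$, $\dst(n)$, and $\dcl(n)$ be the worst-case optimal depths of $\CZ$ circuits, pure Clifford states, and Clifford unitaries on it.

We represent the Pauli operator $X^aZ^b$ on $m$ qubits by $(a,b)\in\FF_2^{2m}$. Two Pauli operators with vectors $u,v$ commute up to the sign $(-1)^{\langle u,v\rangle}$, where $\langle\cdot,\cdot\rangle$ is the symplectic form. A Clifford unitary acts on these vectors by a symplectic matrix, its \emph{tableau}. The tableau determines the unitary up to a Pauli operator, which costs no depth. There are $2^{m^2}\prod_{j=1}^m(4^j-1)\ge2^{2m^2}$ tableaux. Up to Pauli operators, there are $\prod_{j=1}^m(2^j+1)\ge2^{m^2/2}$ Clifford states \cite{ag}.

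We use four known facts.
\begin{itemize}
\item[(F1)] Every permutation of the qubits of an $a\times b$ rectangle has depth $O(a+b)$ \cite{acg}.
\item[(F2)] Every Clifford unitary on a path of $k$ qubits has depth $O(k)$ \cite{my}.
\item[(F3)] Every Clifford state is local-Clifford equivalent to a graph state \cite{vdn}. Every Clifford unitary is a product of at most four $\CZ$ circuits and single-qubit Clifford gates \cite{four}. Hence $\dst\le\dcz$ and $\dcl\le4\dcz$.
\item[(F4)] $\dst(n)\ge n/\bigl(2\log\frac{1+\sqrt{73}}2\bigr)-O(1)=0.2217\ldots n-O(1)$ \cite[Lemma 4]{maslov}.
\end{itemize}

Fact (F1) gives depth $O(\sqrt n)$ for permutations of a patch as well. Indeed, by permuting the rectangle formed by the other columns and applying one round of swaps, we can exchange the contents of the last column for any chosen qubits of that rectangle. First fill the last column with qubits not destined for it, then with those that are, and finally permute the rectangle. Consequently, two-qubit gates on any disjoint pairs of qubits, adjacent or not, can be applied in depth $O(\sqrt n)$.

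\section{Counting Clifford circuits on a strip}\label{sec:strip}

\subsection{Forty-eight two-qubit operations}

For a symmetric binary matrix $S$ and an invertible binary matrix $A$, define the tableaux
\[
D_S(a,b)=(a,b+Sa),\qquad H(a,b)=(b,a),\qquad C_A(a,b)=(A^{-T}a,Ab).
\]
They describe a diagonal Clifford circuit, a Hadamard stage, and a $\CNOT$ circuit. Let $\calZ=\{(0,b)\}$, and call a tableau $g$ \emph{propagating} if $g\calZ\cap\calZ=0$. In that case $g(0,b)=(Ab,SAb)$ with $A$ invertible, and $S$ is symmetric because these vectors are mutually orthogonal. A tableau that fixes $\calZ$ pointwise has the form $D_K$. Thus there is a unique factorization
\begin{equation}\label{eq:normal}
g=D_SHC_AD_K .
\end{equation}

\begin{lemma}\label{lem:48}
There are $48$ two-qubit tableaux of the form (\ref{eq:normal}), with $K$ having zero diagonal, that need at most one $\CZ$ gate. Of these, $44$ use exactly one.
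\end{lemma}

\begin{proof}
For $p,p'\in\{X,Y,Z\}$, let $G_{p,p'}$ be the $\CZ$ gate in the local bases where $p$ and $p'$ play the role of $Z$. It fixes $p\otimes I$ and sends $o\otimes I$ to $o\otimes p'$ for the other two Paulis $o$. It acts symmetrically on the second qubit. Consider the products $\lambda G$, where $\lambda$ is one of the $36$ local tableaux and $G$ is the identity or one of these nine gates. The $360$ products are distinct, since the preimage of the Pauli space of the first qubit determines $G$.

If $G$ is the identity, or $p=Z$, or $p'=Z$, then $G\calZ=\calZ$. In these six cases $\lambda G$ is propagating exactly when both factors of $\lambda$ move $Z$, which gives $4\cdot4=16$ choices.

In the other four cases, the nonzero elements of $G\calZ$ are $Z\otimes p'$, $p\otimes Z$, and their product. Each of $X,Y,Z$ occurs once on each qubit. So $\lambda G$ is propagating unless $\lambda$ sends one of the three elements to $Z\otimes Z$, which leaves $6\cdot4=24$ choices.

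The total is $6\cdot16+4\cdot24=192$, of which $176$ are not local. Both sets are closed under Phase gates at the input, and such gates change the two diagonal entries of $K$ arbitrarily. Dividing by four proves the claim.
\end{proof}

\subsection{The strip circuit}

Take a rectangle with $x$ columns and an even number $y$ of rows, and let $\tau<x/2$. At stage $j=1,\ldots,\tau$, call column $c$ \emph{left} if $c\equiv j\pmod2$ and \emph{right} otherwise. The stage has two layers.
\begin{enumerate}
\item For each left column $c<x$, apply $\CZ$ gates to all $y$ edges between columns $c$ and $c+1$.
\item In each column with $\tau<c\le x-\tau$, pair the rows as $(1,2),(3,4),\ldots$ if the column is left, and as $(2,3),(4,5),\ldots$ if it is right. Apply any of the $48$ operations of Lemma~\ref{lem:48} to each pair. Apply a Hadamard gate to every remaining qubit of the rectangle.
\end{enumerate}

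\begin{lemma}[Strip circuits]\label{lem:strip}
Different choices give different tableaux. Hence at least $48^{\tau(x-2\tau)(y/2-1)}$ tableaux have depth at most $2\tau$ on this rectangle.
\end{lemma}

\begin{proof}
At stage $j$, the second layer acts on column $c$ in the form (\ref{eq:normal}), with $y\times y$ matrices $S_{j,c},A_{j,c},K_{j,c}$ that are block diagonal for its pairing. The factor $D_{K_{j,c}}$ commutes with the horizontal $\CZ$ gates, so we move it to the end of the preceding stage. The circuit now begins with the factors $D_{K_{1,c}}$, and its column operations are
\[
D_{\widetilde S_{j,c}}HC_{A_{j,c}},\qquad \widetilde S_{j,c}=S_{j,c}+K_{j+1,c},\qquad K_{\tau+1,c}=0.
\]
A column changes its pairing at every stage, and $K_{j+1,c}$ has zero diagonal. The two summands therefore have disjoint supports, and $\widetilde S_{j,c}$ determines both.

Suppose that we know the tableau of this rewritten circuit up to the end of stage $j$. We show that it determines all $\widetilde S_{j,c}$ and $A_{j,c}$. We can then remove stage $j$ and continue backward until only the factors $D_{K_{1,c}}$ remain, which recovers every choice.

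It suffices to treat a pair $(c,c+1)$ with $c$ left at stage $j$ and $\tau\le c\le x-\tau$, since these pairs cover all columns with a choice. Use the input $(a,0)$ on column $c-j+1$ and zero elsewhere. Just before stage $i$, the resulting vector vanishes to the right of column $c-j+i$, and its $X$ part on that column is an invertible linear function of $a$. This follows by induction. The column is left at stage $i$, so the first layer copies its $X$ part into the $Z$ part of the next column. The second layer maps that $Z$ part invertibly to an $X$ part.

After the first layer of stage $j$, columns $c$ and $c+1$ thus hold $(a',b')$ and $(0,a')$, where $a'$ ranges over $\FF_2^y$ as $a$ does. Omitting the index $j$, their outputs are
\[
\bigl(A_cb',\ A_c^{-T}a'+\widetilde S_cA_cb'\bigr)
\qquad\text{and}\qquad
\bigl(A_{c+1}a',\ \widetilde S_{c+1}A_{c+1}a'\bigr).
\]
The second output determines $\widetilde S_{c+1}$. The mirror argument, with input on column $c+j$, determines $\widetilde S_c$. The first output then gives $A_c^{-T}a'$, and comparing it with $A_{c+1}a'$ gives the product $A_{c+1}A_c^T$.

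This product determines its factors. If $A_{c+1}A_c^T=\widehat A_{c+1}\widehat A_c^T$, then $\widehat A_{c+1}^{-1}A_{c+1}=\widehat A_c^TA_c^{-T}$ is block diagonal for both pairings. It is therefore diagonal and invertible, and over $\FF_2$ it must be the identity.
\end{proof}

\section{\texorpdfstring{$\CZ$}{CZ} circuits from families of shallow circuits}\label{sec:cz}

Throughout this section, $\calF$ is any set of at least two tableaux of depth at most $d$ on a rectangle with $x$ columns and $y$ rows. Put $m=xy$ and $E=\FF_2^{2m}$, and let $q\ge2$ divide $y$. These parameters stay fixed while $n$ grows. The constants in the depth bounds $O(\cdot)$ do not depend on them once $n$ is sufficiently large.

The construction runs circuits from $\calF$ on most of the lattice and occasionally interrupts them with controlled Pauli gates. The choice of circuits programs the net controlled Pauli operation, and a commutator turns that operation into $\CZ$ gates.

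\subsection{A covering lemma}

Let $\calG$ be the group of tableaux generated by the single-qubit Clifford gates and the qubit permutations of the rectangle. Put $T=x+y$. A \emph{round} applies one element of $\calG$ and then $T$ elements of $\calF$. Each application of an element of $\calF$ is a \emph{step}. A \emph{walk} consists of $R$ rounds, and so has $t=RT$ steps. By (F1), its depth is $t(d+O(1))$. Let $h_k$ be the tableau of the walk up to the end of step $k$, with $h_0=I$.

\begin{lemma}[Covering]\label{lem:cover}
Fix $\calF$ and $0<\delta<1$. There is $c>0$ such that the following holds for all sufficiently large $R$. Let $2mr\le(1-\delta)t\log|\calF|$, and let $M:\FF_2^r\to E$ be linear. If $A_0,\ldots,A_t:\FF_2^r\to E$ are independent uniformly random linear maps, then with probability at least $1-2^{-cR}$ some walk satisfies
\begin{equation}\label{eq:cover}
\sum_{k=0}^th_k^{-1}A_k=M.
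\end{equation}
\end{lemma}

The matrix $M$ has $2mr$ entries, so almost all of the $t\log|\calF|$ bits chosen along the walk are used. The proof is in Appendix~\ref{app:cover}.

\subsection{Layout, probes, and passes}

A \emph{cell} is a rectangle with $x$ columns and $y+3y/q$ rows. Its first $y$ rows form a \emph{block}. The remaining rows are divided equally into \emph{token}, \emph{control}, and \emph{target} rows. Stack as many cells as fit into a \emph{tower}, and place as many towers as fit side by side in the full columns of the patch. If there are $N$ towers of $L$ cells each, then $L$ and $N$ both have order $\sqrt n$, and
\begin{equation}\label{eq:area}
mLN(1+3/q)=(1-o(1))n.
\end{equation}
There are $s_0=mLN/q$ sites of each of the three additional kinds. All sites hold ordinary data qubits in an arbitrary state.

The $m/q$ tokens of a cell form a \emph{packet}. A \emph{hop} exchanges the packets of cells $(1,2),(3,4),\ldots$ in each tower, and then those of cells $(2,3),(4,5),\ldots$. This permutation is an $L$-cycle, so a cell sees $L$ different packets in $L$ consecutive hops. All movement occurs within vertical segments of length $O(y)$, and a hop has depth $O(y)$.

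A \emph{probe} uses $2q$ consecutive packets in every cell, with a hop after each. The first $q$ packets control $\CNOT$ gates on the block, $y/q$ rows at a time, each token acting on one qubit of its own column. The next $q$ packets control $\CZ$ gates in the same way. By routing within columns, a probe has depth $O(qy)$. If its $2m$ tokens have the computational-basis value $z\in E$, it applies the Pauli operator $z$ to the block.

Choose the largest $R$ for which $t=RT$ satisfies $2q(t+1)\le L$. A \emph{pass} acts on all blocks in parallel, each with its own walk:
\begin{enumerate}
\item Apply a probe. Then execute the walk, with a probe after every step.
\item Apply the inverse of the product of the walk's operations, resynthesized in depth $O(m)$ by (F2).
\item Return the tokens to their initial sites.
\end{enumerate}
Since $t=(1-o(1))L/(2q)$, we have $\sqrt n=O(qyt)$. The depth of a pass is therefore $t(d+O(qy))$.

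Let $z$ be the basis value of all tokens of a tower, and let $J_{\beta,k}z\in E$ list the tokens read by probe $k$ of block $\beta$. For a fixed block, the maps $J_{\beta,0},\ldots,J_{\beta,t}$ select disjoint coordinates, and they do not depend on the walk. Moving every probe to the start of the pass shows that, up to a phase depending on $z$, the block undergoes the Pauli operator
\begin{equation}\label{eq:pass}
B_\beta z,\qquad B_\beta=\sum_{k=0}^th_k^{-1}J_{\beta,k}.
\end{equation}

\subsection{A rectangle of \texorpdfstring{$\CZ$}{CZ} gates}

Set
\begin{equation}\label{eq:par}
r=\left\lfloor\Bigl(1-\frac1q\Bigr)\frac{t\log|\calF|}{2m}\right\rfloor,\qquad
Q=\left\lfloor\frac N{2q}\right\rfloor,\qquad s=2mLQ.
\end{equation}
For large $n$ we have $s\le s_0\le2s$. Also $r\le mL/q$, because $\log|\calF|\le4m^2$. Thus $r$ qubits fit into the control rows of a tower, and $Nr\le s_0\le n/q$.

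\begin{lemma}[Rectangles]\label{lem:rect}
Let $n$ be sufficiently large, and let $U,V,W$ be disjoint sets of qubits with $|U|\le Nr$, $|V|=s$, and $|W|=s_0$. Any prescribed $\CZ$ circuit between $U$ and $V$ can be implemented, together with some $\CZ$ circuit between $W$ and $V$, in depth $Qt(d+O(q^2y))$.
\end{lemma}

\begin{proof}
Enlarge $U$ to size $Nr$ by adding qubits with no prescribed gates. Route $W$ to the token rows, $V$ to the target rows, and $r$ qubits of $U$ to the control rows of each tower. Write $u_p$ and $w_p$ for the basis values of the qubits of $U$ and $W$ in tower $p$.

Divide $V$ into $Q$ bundles, and each bundle into $L$ lists of $2m$ qubits. We use $Q$ passes. In pass $i$, assign to the $l$th block $\beta=(p,l)$ of tower $p$ the $l$th list of bundle $p+i\bmod Q$. Denote the value of this list by $v_{i,\beta}\in E$. Each tower meets each list exactly once, so the prescribed circuit applies the sign
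\begin{equation}\label{eq:want}
\prod_{i=1}^Q\ \prod_{\beta=(p,l)}(-1)^{\langle M_{i,\beta}u_p,\,v_{i,\beta}\rangle}
\end{equation}
for some linear maps $M_{i,\beta}:\FF_2^r\to E$.

Let $A$ be a uniformly random linear map from $\FF_2^r$ to the token values of a tower. For each block, the maps $J_{\beta,k}A$ are independent and uniform. Apply Lemma~\ref{lem:cover} with $\delta=1/q$. There are $O(n^{3/2})$ pairs $(i,\beta)$, while $R$ has order $\sqrt n$. By the union bound, we can fix $A$ and all walks so that the maps (\ref{eq:pass}) satisfy $B_{i,\beta}A=M_{i,\beta}$ for every $i$ and $\beta$.

First load the tokens of each tower by the $\CNOT$ circuit $w_p\mapsto z_p=w_p+Au_p$. A tower has $O(x\sqrt n)$ qubits, so this takes depth $O(x\sqrt n)$ by (F2).

Let $\Pi_i$ be the unitary of pass $i$. Let $\Lambda_i$ apply to every block $\beta$ the Pauli operator $v_{i,\beta}$, controlled by its assigned list. Each qubit of $V$ controls at most $\lceil N/Q\rceil=O(q)$ gates of $\Lambda_i$, and each block qubit receives two. Thus $\Lambda_i$ consists of $O(q)$ sets of disjoint gates, and has depth $O(q\sqrt n)=O(q^2yt)$. By the Pauli commutation rule,
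\[
\Lambda_i^{-1}\Pi_i\Lambda_i=\Pi_i\prod_{\beta=(p,l)}(-1)^{\langle B_{i,\beta}z_p,\,v_{i,\beta}\rangle}.
\]
Execute these conjugated passes for $i=1,\ldots,Q$. The signs depend only on the values of the tokens and of $V$, so they commute with every $\Pi_i$. The result is the product of all signs and $\Pi_Q\cdots\Pi_1$.

The operator $\Pi_Q\cdots\Pi_1$ is a tensor product of Clifford unitaries on the individual towers. By (F2), we can undo it and unload the tokens in depth $O(x\sqrt n)$. Then route all qubits back. Only the signs remain. Substituting $z_p=w_p+Au_p$ splits them into (\ref{eq:want}) and the factors $(-1)^{\langle B_{i,\beta}w_p,v_{i,\beta}\rangle}$, which form a $\CZ$ circuit between $W$ and $V$.

The conjugated passes have total depth $Qt(d+O(q^2y))$. Since $Qt$ has order $n$, this bound absorbs the other $O(x\sqrt n)$ layers.
\end{proof}

\subsection{Arbitrary \texorpdfstring{$\CZ$}{CZ} circuits}

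We take $W$ and $V$ from the same small group of qubits, so that all unwanted gates can be corrected together.

\begin{lemma}[From counting to synthesis]\label{lem:convert}
For an absolute constant $C$,
\[
\limsup_{n\to\infty}\frac{\dcz(n)}n\le\Bigl(1+\frac Cq\Bigr)\frac{xy\,(d+Cq^2y)}{2\log|\calF|}+\frac Cq .
\]
\end{lemma}

\begin{proof}
Partition the qubits into a group $G_0$ of size less than $3s$ and groups $G_1,G_2,\ldots$ of size $3s$. For $j\ge1$, split $G_j$ into three sets $V$ of size $s$. For each $V$, choose $W\subseteq G_j\setminus V$ of size $s_0$. Split the $n_j$ qubits of $G_0\cup\cdots\cup G_{j-1}$ into $\lceil n_j/(Nr)\rceil$ sets $U$ of size at most $Nr$. Apply Lemma~\ref{lem:rect} to each resulting triple in turn. This implements exactly the desired gates between different groups.

Since $\sum_j3sn_j\le n^2/2$ and $Nr\le n/q$, the number of applications is at most
\[
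\frac{n^2}{2sNr}+\frac ns\le\Bigl(1+\frac2q\Bigr)\frac{n^2}{2sNr}.
\]
Each has depth $Qtd'$, where $d'=d+O(q^2y)$. By (\ref{eq:area}) and (\ref{eq:par}), their total depth is at most
\[
\Bigl(1+\frac2q\Bigr)\frac{n^2td'}{4mLNr}
=(1+o(1))\,\frac{(1+2/q)(1+3/q)}{1-1/q}\cdot\frac{md'}{2\log|\calF|}\,n.
\]
The remaining discrepancy is a $\CZ$ circuit within each group. Route the groups to disjoint segments of a Hamiltonian path, correct them in parallel by (F2), and route them back. This adds $O(s+\sqrt n)=O(n/q)$ layers.
\end{proof}

\begin{cor}\label{cor:rate}
For any sequence of families $\calF$ whose parameters satisfy $y\to\infty$ and $d/y\to\infty$,
\[
\limsup_{n\to\infty}\frac{\dcz(n)}n\le\liminf\frac{xyd}{2\log|\calF|}.
\]
\end{cor}

\begin{proof}
Fix $q$, and add fewer than $q$ idle rows to each rectangle so that $q$ divides $y$. Apply Lemma~\ref{lem:convert} along the sequence, and then let $q\to\infty$.
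\end{proof}

\section{Clifford state and unitary synthesis}\label{sec:cliff}

\subsection{Depth bounds}

\begin{lemma}[Depth on the square lattice]\label{lem:main}
We have
\[
\dst(n)\le\dcz(n)\le\Bigl(\frac2{\log48}+o(1)\Bigr)n,\qquad
\dcl(n)\le\Bigl(\frac8{\log48}+o(1)\Bigr)n.
\]
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:strip} with $y=2k$, $\tau=k^2$, and $x=k^3$. Then $d/y=k$, $xyd=4k^6$, and $\log|\calF|\ge(1-o(1))k^6\log48$. Apply Corollary~\ref{cor:rate} and (F3).
\end{proof}

\subsection{A single leading constant}

Corollary~\ref{cor:rate} needs no description of the family, so we may apply it to the set of all circuits of a given depth.

\begin{lemma}[Leading constants]\label{lem:limit}
There is a constant $\kappa$, independent of the choice of patches, such that $0.2217<\kappa<0.3582$ and
\[
\dst(n)=(\kappa+o(1))n,\qquad\dcz(n)=(\kappa+o(1))n,\qquad\dcl(n)=(4\kappa+o(1))n.
\]
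For each $\epsilon>0$, only a $2^{-\Omega(n^2)}$ fraction of the targets in each class can be implemented with $\epsilon n$ fewer layers than the worst case.
\end{lemma}

\begin{proof}
Put $\kappa=\limsup\dcz(n)/n$. Its bounds follow from (F3), (F4), and Lemma~\ref{lem:main}. For $c>0$, let $\calF_n$ contain all tableaux of depth at most $cn$ on an $n$-qubit patch. Extend them by the identity to the bounding rectangle, which has $xy=(1+o(1))n$ and $y=\sqrt n+O(1)$. Corollary~\ref{cor:rate} gives
\begin{equation}\label{eq:growth}
\log|\calF_n|\le\Bigl(\frac c{2\kappa}+o(1)\Bigr)n^2.
\end{equation}
Up to Pauli operators, there are at least $2^{n^2/2-O(n)}$ states, as many $\CZ$ circuits, and at least $2^{2n^2}$ Clifford unitaries. Hence depth $cn$ reaches only a $2^{-\Omega(n^2)}$ fraction of the first two classes if $c<\kappa$, and of the third if $c<4\kappa$. The matching upper bounds follow from the definition of $\kappa$ and (F3).

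The patches used for $\calF_n$ need not be those used to define $\kappa$. Thus the constant of any one sequence of patches is a lower bound for every other sequence, and all of them coincide.
\end{proof}

In particular, counting is asymptotically tight on the square lattice. Once there are as many distinct tableaux of a given depth as there are targets, an additional $o(n)$ layers suffice for every target.

\subsection{Universal programmable circuits}

The state and unitary circuits of \cite{maslov} have the further property that their entangling gates do not depend on the target. Call a fixed sequence of $\CZ$ layers \emph{universal} for a class if each of its members can be obtained by inserting single-qubit Clifford gates.

\begin{prop}\label{prop:fixed}
For states and for $\CZ$ circuits, the minimum depth of a universal sequence on a patch lies between $n/\log9-O(1)$ and $(2/\log44+o(1))n$. For Clifford unitaries, it lies between four times these bounds, namely $1.2618\ldots n-O(1)$ and $(1.4653\ldots+o(1))n$.
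\end{prop}

\begin{proof}
Moving all single-qubit gates to the output turns each $\CZ$ gate into one of the nine gates $G_{p,p'}$. A fixed sequence of depth $d$ therefore gives at most $6^n9^{nd/2}$ tableaux. This proves the lower bounds.

For the upper bounds, use only the $44$ nonlocal operations in Lemma~\ref{lem:strip}. All members of $\calF$ then have the same $\CZ$ gates. The schedule of Section~\ref{sec:cz} does not depend on the target once each part is padded to its worst-case depth. Every layer outside the steps of the walks was charged to an $O(\cdot)$ term.

Replace each such layer by eight fixed ones: split the lattice edges into four matchings and apply each matching twice. Two $\CZ$ gates on an edge can be programmed to give either the identity or one $\CZ$ gate, because $\CZ\cdot\CNOT$ is a controlled-$Y$ gate up to a Phase gate. The replacement changes only the constant $C$ in Lemma~\ref{lem:convert}, so the proof of Lemma~\ref{lem:main} applies with $44$ in place of $48$.
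\end{proof}

\subsection{Finding the circuit}

\begin{prop}
For each fixed $\epsilon>0$ and all sufficiently large $n$, circuits whose depths exceed the leading terms in (\ref{eq:main}) by at most $\epsilon n$ can be found in expected time polynomial in $n$.
\end{prop}

\begin{proof}
Fix a sufficiently large $q$ and strip. The constructions in (F1)--(F3) take polynomial time, so only the search for walks needs attention. Choose $R_0$ of order $\log n$ for which the failure probability in Lemma~\ref{lem:cover} is at most $n^{-3}$. Put $t_0=R_0T$ and $L_0=2q(t_0+1)$, and define $r_0$ from $t_0$ as in (\ref{eq:par}). Round $L$ down to a multiple of $L_0$, and divide each tower into stacks of $L_0$ cells. Load the tokens of each stack with random parities of its own $r_0$ controls.

Replace a pass by $L/L_0$ short passes of $t_0$ steps, during which packets circulate within their stacks. After each short pass, apply a hop to whole stacks of tokens. It has depth $O(L_0y)=O(qyt_0)$. Each block meets each list of $r_0$ controls once. The numbers of controls per tower and steps per pass change by a factor $1+o(1)$, so the depth estimates are unchanged.

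Each application of Lemma~\ref{lem:rect} now requires $O(n^2)$ walks. All exist with probability $1-O(1/n)$, and each can be found by enumerating $2^{O(R_0)}=n^{O(1)}$ candidates. If one does not exist, resample the parities.
\end{proof}

\section{Conclusion}

We reduced the leading depth coefficient on the square lattice from $4$ to less than $1.4325$ for Clifford unitaries, and from $1$ to less than $0.3582$ for Clifford states. Both reductions are about 64\%. The state bound also holds for $\CZ$ circuits, with no residual permutation. Fixing the entangling gates in advance increases our bounds by less than 3\%.

The three optimal depths are governed by one constant $\kappa$, whose value remains open. By Corollary~\ref{cor:rate}, a better upper bound requires only a larger family of distinct circuits. It also remains open whether a comparable reduction is possible at small $n$, where the routing overhead of our construction dominates.

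\appendix
\section{Proof of the covering lemma}\label{app:cover}

Choose a random walk by selecting all of its elements of $\calG$ and $\calF$ independently and uniformly. Put $\eta=T\log|\calF|/(2m)$, so that the hypothesis of Lemma~\ref{lem:cover} reads $r\le(1-\delta)\eta R$. In this appendix, constants may depend on $\calF$ and $\delta$.

\subsection{Entropy on a subspace}

Describe a round with choices $\sigma\in\calG$ and $g_1,\ldots,g_T\in\calF$ by the tuple
\[
\xi=(g_1\sigma,\ g_2g_1\sigma,\ \ldots,\ g_T\cdots g_1\sigma).
\]
For a subspace $Y\subseteq E$, let $f(Y)$ be the Shannon entropy of the restriction of this tuple to $Y$. We claim that
\begin{equation}\label{eq:entropy}
f(Y)\ge\eta\dim Y.
\end{equation}

Given $\sigma$, the tuple determines all $g_k$, so $f(E)\ge T\log|\calF|=\eta\dim E$. Since $\sigma$ is uniform, $f$ is invariant under $\calG$. The restrictions to $Y$ and $Y'$ jointly determine the restriction to $Y+Y'$, and each determines the restriction to $Y\cap Y'$. Submodularity of entropy therefore gives
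\[
f(Y+Y')+f(Y\cap Y')\le f(Y)+f(Y').
\]
Let $\mu$ be the minimum of $f(Y)/\dim Y$ over nonzero $Y$, and call $Y$ tight if $f(Y)=\mu\dim Y$. For tight $Y$ and $Y'$, the last inequality gives $f(Y+Y')\le\mu\dim(Y+Y')$, so their sum is tight. The sum of all $\calG$-translates of a nonzero tight subspace is thus tight and invariant.

The only nonzero invariant subspace is $E$. Indeed, take a vector that is nonzero on some qubit, change it there by a single-qubit Clifford gate, and add the two vectors. The sum has weight one, and its translates span $E$. Hence $E$ is tight and $\mu\ge\eta$, which proves (\ref{eq:entropy}).

\subsection{Typical walks}

Say that two walks $h,h'$ \emph{agree} on $Y$ if $h_kv=h'_kv$ for all $k$ and all $v\in Y$. Let $p_Y(h)$ be the probability that an independent random walk agrees with $h$ on $Y$. Given agreement in the first $i-1$ rounds, agreement in round $i$ means that the two tuples $\xi$ have the same restriction to $Y_i=h_{(i-1)T}Y$. Consequently,
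\[
-\log p_Y(h)=\sum_{i=1}^R\iota_i,
\]
where $\iota_i$ is minus the logarithm of the probability of the restriction to $Y_i$ that occurs in round $i$ of $h$.

For random $h$, each $\iota_i$ lies between $0$ and $\log(|\calG||\calF|^T)$. Its mean given the earlier rounds is $f(Y_i)\ge\eta\dim Y$. The differences $\iota_i-f(Y_i)$ are bounded martingale differences, so their sum has variance $O(R)$. By Chebyshev's inequality, for $Y\ne0$,
\begin{equation}\label{eq:typical}
p_Y(h)\le2^{-(1-\delta/2)\eta R\dim Y}
\end{equation}
except with probability $O(1/R)$. Call $h$ \emph{typical} if (\ref{eq:typical}) holds for every $Y$. The number of subspaces does not depend on $R$, so a walk is typical with probability at least $1/2$ when $R$ is large.

\subsection{The second moment}

From now on, $h$ and $h'$ are independent walks conditioned to be typical. Define a function of $A_0,\ldots,A_t$ by
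\[
\Phi=2^{2mr}\Pr_h[\,h\text{ satisfies (\ref{eq:cover})}\,].
\]
Since $h_0=I$, the left side of (\ref{eq:cover}) is uniform even when $h$ and $A_1,\ldots,A_t$ are fixed. Hence $\mathbb E\Phi=1$.

Fix $h,h'$, and let $Y(h,h')$ be the largest subspace on which they agree. Both walks satisfy (\ref{eq:cover}) exactly when $h$ does and
\[
\sum_{k=1}^t\bigl(h_k^{-1}+h_k'^{-1}\bigr)A_k=0.
\]
This condition does not involve $A_0$, so it is independent of the first. The $r$ columns of its left side are independent and uniform on the sum of the images of the maps $h_k^{-1}+h_k'^{-1}$. Because $\langle v,h_k^{-1}a\rangle=\langle h_kv,a\rangle$, the symplectic complement of that sum is $Y(h,h')$. The condition therefore has probability $2^{-r(2m-\dim Y(h,h'))}$, and
\[
\mathbb E\Phi^2=\mathbb E_{h,h'}\,2^{r\dim Y(h,h')}
\le1+\sum_{Y\ne0}2\cdot2^{-(1-\delta/2)\eta R\dim Y}\,2^{r\dim Y}
\le1+O\bigl(2^{-\delta\eta R/2}\bigr).
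\]
Here we used (\ref{eq:typical}), with a factor of two for the conditioning of $h'$. If no walk satisfies (\ref{eq:cover}), then $\Phi=0$. By Chebyshev's inequality, this has probability at most $\mathbb E\Phi^2-1$. The lemma follows with $c=\delta\eta/3$. \qed

\end{document}
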